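\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ulim}[2]{#1\textnormal{-}\!\lim\nolimits_{#2}}

\title[Double countable compactness and squares]{Double countable compactness and squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in \textsf{ZFC}, that there is a doubly countably compact subspace of $\beta\w$ whose square is not countably compact. Such a space was first obtained by C. Corral, P. Memarpanahi and P. Szeptycki from a Ramsey ultrafilter, and later in \textsf{ZFC} by V. O. Rodrigues, P. Szeptycki and A. H. Tomita, using a theorem of Carlson, Hindman and Strauss on discrete images of $[\w]^n$. Our proof needs neither tool. It adds one recursion of length $\w$ to the classical counting argument of Nov\'ak. Since it does not pass through discrete images, it also works for barriers of infinite rank.
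\end{abstract}

\maketitle

\section{Introduction and notation}

A double sequence in a space $X$ is a family $\{x_{n,m}:n<m<\w\}$ of points of $X$. Given a free ultrafilter $p$, one can try to take the $p$-limit of each row and then the $p$-limit of the resulting points. T. Banakh, S. Dimitrova and O. Gutik used these limits to find idempotents in topological semigroups, and they isolated the following property.

\begin{dfn}\cite{BDG}
A point $x\in X$ is the \emph{double $p$-limit} of $\{x_{n,m}:n<m<\w\}$ if the row limit $x_n=\ulim{p}{m}x_{n,m}$ exists in $X$ for all $n$ in some member of $p$, and $x=\ulim{p}{n}x_n$. The space $X$ is \emph{doubly countably compact} if each double sequence in $X$ has a double $p$-limit in $X$ for at least one free ultrafilter $p$ on $\w$.
\end{dfn}

By the examples of J. Nov\'ak \cite{Novak} and H. Terasaka \cite{Terasaka}, a countably compact space need not have a countably compact square. Problem 1 of \cite{BDG} asks whether a doubly countably compact space must have one. C. Corral, P. Memarpanahi and P. Szeptycki \cite[Theorem 4.8]{CMS} constructed a counterexample inside $\beta\w$, assuming that there is a Ramsey ultrafilter. The main step is to show that $\beta\w\setminus A$ is doubly countably compact when $A$ is small, which they do by a case analysis involving many Ramsey ultrafilters.

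V. O. Rodrigues, P. Szeptycki and A. H. Tomita \cite{RST} removed the assumption. They proved the main step in \textsf{ZFC}, for $|A|<2^\cont$ and in every finite dimension, and deduced the counterexample. Their proof rests on a theorem of T. Carlson, N. Hindman and D. Strauss \cite{CHS}: any map from $[\w]^n$ into a Hausdorff space sends $[M]^n$ onto a discrete set for some infinite $M$. So the statements of Lemma \ref{main} and Theorem \ref{square} below are known, and our contribution to them is a simpler proof.

The point is that the double sequence never has to be made discrete. We first arrange that the row limits avoid $A$, and then we test a single ultrafilter. If it fails, then its double limit is in $A$ while its row limits are not, so the double limit differs from every row limit. This alone allows us to place the rows of a subsequence in pairwise disjoint clopen sets, after which Nov\'ak's counting applies. The recursion that does this is modelled on the ultrafilter proof of Ramsey's theorem. A similar thinning occurs in Subcase 2.1 of \cite[Lemma 4.5]{CMS}, where the disjoint sets are supplied by a Ramsey ultrafilter.

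Section \ref{double} contains the whole proof. Besides basic properties of $\beta\w$, it uses only Ramsey's theorem for pairs, and that only to pass from two spaces to their sum. Section \ref{barriers}, which is not needed for the main theorem, extends the argument to all barriers. This answers a question raised after Question 4.17 in \cite{CMS}. At infinite rank the method of discrete images is not available, since the analogue of the Carlson--Hindman--Strauss theorem is false there \cite[Section 3]{RST}.

\medskip

We work in \textsf{ZFC}, and $\beta\w$ is the space of ultrafilters on $\w$. For an infinite $M\subseteq\w$, we write $M^*$ for the set of free ultrafilters containing $M$. Recall that $|M^*|=2^\cont$ (Posp\'i\v{s}il; see \cite[Section 3.6]{Engelking}), and that $M^*\subseteq N^*$ whenever $M\setminus N$ is finite. An infinite set $M$ is a \emph{pseudointersection} of the sets $N_n$ if each $M\setminus N_n$ is finite. Every decreasing sequence of infinite sets has one.

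A statement holds for \emph{$p$-many} $n$ if the set of $n$ satisfying it belongs to $p$. By compactness, every sequence in $\beta\w$ indexed by a member of $p$ has a $p$-limit. We will constantly use that, for a clopen $U\subseteq\beta\w$,
\[
\ulim{p}{n}y_n\in U\iff y_n\in U\text{ for $p$-many }n.
\]

\section{Double sequences in \texorpdfstring{$\beta\w$}{beta omega}}\label{double}

We begin with the two standard facts behind Nov\'ak's example, and include their proofs.

\begin{lem}\label{injective}
Let $M\subseteq\w$ be infinite and let $U_n$, for $n\in M$, be pairwise disjoint clopen subsets of $\beta\w$. If $y_n^p\in U_n$ for all $n\in M$ and $p\in M^*$, then $p\mapsto\ulim{p}{n}y_n^p$ is one-to-one on $M^*$.
\end{lem}

\begin{proof}
Write $U_n=\overline{B_n}$, where the sets $B_n\subseteq\w$ are pairwise disjoint. For $S\subseteq M$, the clopen set $V=\overline{\bigcup_{n\in S}B_n}$ contains $U_n$ if $n\in S$ and misses it otherwise. Hence $\ulim{p}{n}y_n^p\in V$ if and only if $S\in p$, so the limit determines $p$.
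\end{proof}

Call a sequence \emph{separated} if its terms have pairwise disjoint clopen neighborhoods.

\begin{lem}\label{subsequence}
Every sequence in $\beta\w$ has a constant or a separated subsequence.
\end{lem}

\begin{proof}
Let $y$ be a cluster point of the sequence. We may assume that only finitely many terms equal $y$. Finitely many clopen sets that omit $y$ leave infinitely many terms uncovered. So we can repeatedly choose a later term different from $y$, together with a clopen neighborhood of it that omits $y$ and misses the neighborhoods chosen before.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{main}
If $A\subseteq\beta\w$ and $|A|<2^\cont$, then $\beta\w\setminus A$ is doubly countably compact.
\end{lem}

\begin{proof}
Let $\{x_{n,m}:n<m<\w\}\subseteq\beta\w\setminus A$. For $p\in\w^*$ put
\[
x_n^p=\ulim{p}{m}x_{n,m}\qquad\text{and}\qquad x^p=\ulim{p}{n}x_n^p,
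\]
the limits being taken in $\beta\w$. We look for $p$ such that none of these points is in $A$.

By Lemma \ref{subsequence}, choose infinite sets $N_0\supseteq N_1\supseteq\cdots$ such that each row $(x_{n,m}:m\in N_n)$ is constant or separated, and let $N$ be a pseudointersection of them. For a constant row, $x_n^p\notin A$ for all $p\in N^*$. For a separated row, $p\mapsto x_n^p$ is one-to-one on $N^*$ by Lemma \ref{injective}. Therefore
\[
E=\{p\in N^*:x_n^p\in A\text{ for some }n\}
\]
has size at most $|A|\cdot\w<2^\cont$.

Fix $u\in N^*\setminus E$. If $x^u\notin A$ we are done, so assume that $x^u\in A$. As $u\notin E$, it follows that $x_n^u\neq x^u$ for every $n$. We recursively choose $n_0<n_1<\cdots$ in $N$ and pairwise disjoint clopen sets $U_0,U_1,\dots$ such that
\[
x^u\notin U_k,\qquad x_{n_k}^u\in U_k,\qquad\text{and}\qquad x_{n_i,n_k}\in U_i\ \text{ for all }i<k.
\]
At stage $k$, for each $i<k$ we have $x^u\notin U_i$ and $x^u_{n_i}\in U_i$, so $u$-many $m>n_i$ satisfy $x_m^u\notin U_i$ and $x_{n_i,m}\in U_i$. Let $n_k\in N$ be an $m$ that works for all $i<k$. Then let $U_k$ be a clopen neighborhood of $x_{n_k}^u$ that misses the closed set $\{x^u\}\cup\bigcup_{i<k}U_i$.

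Put $M=\{n_k:k\in\w\}$. For every $p\in M^*$ and every $i$, the third condition gives $x_{n_i}^p\in U_i$. By Lemma \ref{injective}, $p\mapsto x^p$ is one-to-one on $M^*$. Since $|M^*|=2^\cont$, there is $p\in M^*\setminus E$ with $x^p\notin A$, and this $p$ is as required.
\end{proof}

Lemma \ref{main} provides a large doubly countably compact space. For a small one, we take the closure of $\w$ under limits along a fixed ultrafilter, a classical construction (see \cite{Bernstein} and \cite{GS}).

\begin{thm}\label{square}
There is a doubly countably compact subspace of $\beta\w$ whose square is not countably compact.
\end{thm}

\begin{proof}
Fix $r\in\w^*$. Let $X_0=\w$, and for $0<\alpha<\w_1$ let $X_\alpha$ be the set of $r$-limits in $\beta\w$ of sequences in $\bigcup_{\xi<\alpha}X_\xi$. Then $X=\bigcup_{\alpha<\w_1}X_\alpha$ is closed under $r$-limits, so every double sequence in $X$ has a double $r$-limit in $X$. Also $|X|\leq\cont$, because $\cont^\w=\cont$. Hence $Y=\beta\w\setminus(X\setminus\w)$ is doubly countably compact by Lemma \ref{main}.

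Let $Z=X\oplus Y$, a subspace of $\beta\w\oplus\beta\w\cong\beta\w$. Given a double sequence in $Z$, Ramsey's theorem yields an increasing $e:\w\to\w$ such that the points $x_{e(n),e(m)}$, for $n<m$, all lie in the same summand. They have a double $p$-limit in that summand for some $p$, and this point is the double $e(p)$-limit of the original sequence, where $e(p)=\{S\subseteq\w:e^{-1}[S]\in p\}$. So $Z$ is doubly countably compact.

Finally, $X\cap Y=\w$, so the diagonal of $\beta\w\times\beta\w$ meets $X\times Y$ in the set $\{(n,n):n\in\w\}$. This set is thus infinite, closed and discrete in $X\times Y$, which is a closed subspace of $Z^2$. Therefore $Z^2$ is not countably compact.
\end{proof}

\section{Sequences on barriers}\label{barriers}

As in \cite{CMS}, a \emph{barrier} is a family $\cB$ of nonempty finite subsets of $\w$ such that every infinite subset of $\w$ has exactly one initial segment in $\cB$. Let $T(\cB)$ be the tree of initial segments of members of $\cB$. It has no infinite branch. If $s\in T(\cB)\setminus\cB$, then $s\cup\{m\}\in T(\cB)$ for every $m>\max s$, where $\max\emptyset=-1$. The following is the recursive definition of \cite{RST}, written out on the tree.

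\begin{dfn}\cite{RST}
A space $X$ is \emph{$\cB$-cascade countably compact} if for every $f:\cB\to X$ there are $p\in\w^*$, a nonempty subtree $S\subseteq T(\cB)$ and points $x_s\in X$, for $s\in S$, such that:
\begin{enumerate}
\item if $s\in S\cap\cB$, then $x_s=f(s)$;
\item if $s\in S\setminus\cB$, then $s\cup\{m\}\in S$ for $p$-many $m$, and $x_s=\ulim{p}{m}x_{s\cup\{m\}}$.
\end{enumerate}
\end{dfn}

For $\cB=[\w]^2$ this is double countable compactness. In general, it implies the $\cB$-countable compactness of \cite{CMS}; see \cite[Section 2]{RST}. Given $f:\cB\to\beta\w$ and $p\in\w^*$, well-founded recursion defines points $x_s^p\in\beta\w$ by
\[
x_s^p=f(s)\ \text{ for }s\in\cB,\qquad x_s^p=\ulim{p}{m}x^p_{s\cup\{m\}}\ \text{ for }s\in T(\cB)\setminus\cB.
\]

\begin{thm}\label{allbarriers}
Let $A\subseteq\beta\w$ have size less than $2^\cont$, let $\cB$ be a barrier and let $f:\cB\to\beta\w\setminus A$. Then every infinite subset of $\w$ belongs to some $p\in\w^*$ such that $x_s^p\notin A$ for all $s\in T(\cB)$. In particular, $\beta\w\setminus A$ is $\cB$-cascade countably compact.
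\end{thm}

\begin{proof}
Write $T=T(\cB)$. Call $E\subseteq\w^*$ \emph{negligible} if every infinite $N\subseteq\w$ has an infinite subset $M$ with $|E\cap M^*|\leq|A|\cdot\w$. Taking pseudointersections, we see that a countable union of negligible sets is negligible. Moreover, a negligible set cannot contain a set of the form $N^*$ with $N$ infinite. For $s\in T\setminus\cB$, let
\[
E_s=\{p\in\w^*:x_s^p\in A\text{ and }x^p_{s\cup\{m\}}\notin A\text{ for all }m>\max s\}.
\]
If $x_s^p\in A$ for some $s\in T$, then there is a maximal such $s$, and $p\in E_s$ for this $s$. So it is enough to prove that each $E_s$ is negligible.

Fix $s$ and an infinite $N$. If $E_s\cap N^*=\emptyset$, take $M=N$. Otherwise fix $u\in E_s\cap N^*$, and note that $x^u_{s\cup\{m\}}\neq x_s^u$ for all $m>\max s$. We choose $\max s<n_0<n_1<\cdots$ in $N$, and pairwise disjoint clopen sets $U_k$ omitting $x_s^u$, so that after stage $k$
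\begin{equation}\tag{$*$}
x^u_{s\cup t}\in U_i\quad\text{whenever }\emptyset\neq t\subseteq\{n_0,\dots,n_k\},\ \min t=n_i\text{ and }s\cup t\in T.
\end{equation}
At stage $k$, we have $x^u_{s\cup\{m\}}\notin\bigcup_{i<k}U_i$ for $u$-many $m$. Also, if $t\subseteq\{n_j:j<k\}$ has minimum $n_i$ and $s\cup t\in T\setminus\cB$, then $x^u_{s\cup t}\in U_i$, so $x^u_{s\cup t\cup\{m\}}\in U_i$ for $u$-many $m$. Let $n_k$ be a large enough $m\in N$ meeting these finitely many requirements. Let $U_k$ be a clopen neighborhood of $x^u_{s\cup\{n_k\}}$ that misses $\{x_s^u\}\cup\bigcup_{i<k}U_i$. Then $(*)$ holds.

Put $M=\{n_k:k\in\w\}$ and let $p\in M^*$. Then $(*)$ remains true, for all $k$, with $p$ in place of $u$. Indeed, when $s\cup t\in\cB$ the point does not depend on the ultrafilter, and the other cases follow by well-founded induction, since $U_i$ is closed and $M\in p$. In particular $x^p_{s\cup\{n_i\}}\in U_i$ for all $i$. By Lemma \ref{injective}, $p\mapsto x_s^p$ is one-to-one on $M^*$, and hence $|E_s\cap M^*|\leq|A|$.
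\end{proof}

\begin{coro}
The space $Z$ of Theorem \ref{square} is $\cB$-cascade countably compact for every barrier $\cB$, although $Z^2$ is not countably compact.
\end{coro}

\begin{proof}
Let $f:\cB\to Z=X\oplus Y$. The Nash-Williams theorem \cite{NW} says that for any partition of $\cB$ into two pieces, there is an infinite $M$ such that all members of $\cB$ contained in $M$ lie in one piece. So we can choose $M$ such that $f$ sends these members into one summand. Let $g$ be a map from $\cB$ into that summand which agrees with $f$ on them, and compute the points $x_s^p$ for $g$.

There is $p\in M^*$ for which all these points lie in the summand. For $Y$, this is Theorem \ref{allbarriers}. For $X$, take $p=e(r)$, where $e$ enumerates $M$ increasingly, and note that $X$ is closed under $e(r)$-limits. Now $p$, the subtree $\{s\in T(\cB):s\subseteq M\}$ and the points $x_s^p$ satisfy the definition for $f$.
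\end{proof}

No topological group behaves like $Z$: by \cite{RST}, every doubly countably compact Hausdorff group has a countably compact square.

\end{document}
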